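\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\one}{\mathbf 1}

\title[A three-term formula for the voter-model walk]
{A three-term formula and a short proof of the Kurkova--Raschel passage-time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurkova and Raschel found the asymptotic probability that the quarter-plane
walk attached to the voter model is absorbed on a prescribed axis at a
prescribed time. We give a short, self-contained proof of their theorem, with
the exact constant and for every starting point. We write the probability as a
cyclic sum of three ballot-type terms for the unrestricted walk. A standard
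Fourier estimate then reduces the theorem to the identity $a^3+b^3+c^3=3abc$
for $a+b+c=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_k,Y_k)$ be the random walk on $\ZZ^2$ whose steps are independent and
uniform on
\[
  \mathcal E=\{\pm(1,0),\ \pm(0,1),\ \pm(1,-1)\}.
\]
Write $\PP_{a,b}$, or $\PP_z$, for its law when started at $z=(a,b)$.
Throughout, $(X_k,Y_k)$ denotes this \emph{unrestricted} walk. For $a,b\ge0$,
let
\[
  \tau=\inf\{k\ge0: X_kY_k=0\},\qquad
  S=\begin{cases}\tau&\text{if }\tau<\infty\text{ and }Y_\tau=0,\\
                 \infty&\text{otherwise.}\end{cases}
\]
Thus $S$ is the hitting time of the horizontal axis for the walk absorbed on
both axes. The following is the main result of \cite{KR}.

\begin{theorem}[Kurkova--Raschel {\cite[Theorem 1]{KR}}]
For all fixed integers $a,b\ge1$, as $k\to\infty$,
\[
  \PP_{a,b}(S=k)=\frac{9}{16}\sqrt{\frac3\pi}\;
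  \frac{ab(a+b)}{k^{5/2}}\,(1+o(1)).
\]
\end{theorem}

If the walk starts on an axis, both sides vanish for $k\ge1$.

\subsection*{Previous results}
The proof in \cite{KR} starts from an integral representation of a generating
function. That representation is imported from earlier work on boundary value
problems and involves a conformal gluing function. The proof then uses
Chebyshev polynomials, singular expansions of elliptic integrals, and
singularity analysis. I know of no other proof in the literature for a general
starting point. The closest results are the following.

For general cones, Denisov and Wachtel \cite{DW} obtain tail asymptotics for
the exit time, and local limit theorems, by coupling with Brownian motion.
Raschel and Tarrago \cite{RT} extend the local theorems to endpoints near the
boundary. For walks started in the corner, which here means $(a,b)=(1,1)$,
there are exact enumerations by Bousquet-M\'elou and Mishna \cite{BM} and
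boundary-return asymptotics by Melczer and Wilson \cite{MW}.

The walk is reflectable in the sense of Gessel and Zeilberger \cite{GZ}. Feierl
\cite{F} combines their reflection principle with the saddle point method to
treat such walks with a fixed or a free endpoint. His second-order expansion
of $\PP_{a,b}(\tau>k)$ is precise enough to be differenced in $k$, but it does
not distinguish the two axes. One could also attack the theorem by summing the
six-term reflection formula over the endpoints $(x,1)$, $x\ge1$. For $x$ of
order $\sqrt k$, the six terms have order $k^{-1}$ and their signed sum has
order $k^{-3}$. That route therefore needs a high-order local estimate, uniform
in $x$, and a summable bound on the error.

\subsection*{What is new}
The contribution of this note is the proof, which has two main points.
\begin{enumerate}
\item Lemma~\ref{exact} expresses $\PP_{a,b}(S=k)$ exactly by three
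probabilities for the unrestricted walk. It is checked by induction on $k$.
\item A symmetry turns each of these probabilities into half of a
one-dimensional point probability, plus a \emph{fixed finite number} of
two-dimensional ones. The latter cancel to the required accuracy
(Section~\ref{end}).
\end{enumerate}
As a result, we only have to estimate the unrestricted walk at fixed lattice
points, and second-order Taylor expansions suffice. No complex analysis,
coupling, Edgeworth expansion, or uniformity in the endpoint is needed. The
analytic tools are Fourier inversion and dominated convergence, and the proof
relies on none of the cited papers.

The ingredients are classical. Lemma~\ref{exact} combines the method of images
\cite{GZ} with the exchangeability argument used for the hitting time theorem
\cite{HK}. It is a one-wall counterpart of the three-term formula for the
non-collision probability of three particles \cite{OU,DO}.
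Lemma~\ref{fourier} is a standard local limit computation (compare
\cite[Chapter 2]{LL}), which we prove in full.

\section{The three-term formula}

The step set $\mathcal E$ is invariant under $z\mapsto -z$ and under the linear
maps
\[
  \rho(x,y)=(y,-x-y),\qquad \sigma(x,y)=(x+y,-y).
\]
If $a+b+c=0$, then $\rho$ acts by
$(a,b)\mapsto(b,c)\mapsto(c,a)\mapsto(a,b)$. The involution $\sigma$ fixes
every point of the horizontal axis. For $k\ge1$ and \emph{every}
$(a,b)\in\ZZ^2$, put
\[
  A_k=\{X_k>0,\ Y_k=0\},\qquad F_k(a,b)=\frac bk\,\PP_{a,b}(A_k).
\]

\begin{lemma}\label{exact}
Let $a,b,k\ge1$ and $c=-a-b$. Then
\begin{equation}\label{three}
  \PP_{a,b}(S=k)=F_k(a,b)+F_k(b,c)+F_k(c,a).
\end{equation}
\end{lemma}

\begin{proof}
Put $u_k(z)=\PP_z(S=k)$ and $G_k(z)=F_k(z)+F_k(\rho z)+F_k(\rho^2z)$. We check
that, in the quadrant and for $k\ge1$, these functions have the same
recursion, boundary values and initial values. Induction on $k$ then gives
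$u_k=G_k$ there.

\emph{Recursion.} Let $Mf(z)=\frac16\sum_{e\in\mathcal E}f(z+e)$. Conditioning
on the first step gives $u_{k+1}=Mu_k$ in the open quadrant. Now start from any
$(a,b)\in\ZZ^2$. The event $A_k$ does not depend on the order of the $k$ steps,
and on $A_k$ their vertical components add up to $-b$. Hence
\[
  F_k(a,b)=\EE_{a,b}\bigl[(Y_{k-1}-Y_k)\one_{A_k}\bigr].
\]
Conditioning on the first step gives $F_{k+1}=MF_k$ on all of $\ZZ^2$. Since
$\rho$ permutes the steps, also $G_{k+1}=MG_k$.

\emph{Boundary values.} On the axes $u_k=0$, because there $S\in\{0,\infty\}$.
The map $\sigma$ permutes the steps and fixes the horizontal axis pointwise, so
$\PP_{\sigma z}(A_k)=\PP_z(A_k)$. Thus $F_k(\sigma z)=-F_k(z)$. As
$\sigma(0,-m)=(-m,m)$ and $F_k(m,0)=0$, we get
\[
  G_k(m,0)=F_k(m,0)+F_k(0,-m)+F_k(-m,m)=0\qquad(m\in\ZZ).
\]
Since $G_k$ is invariant under $\rho$, also $G_k(0,m)=G_k(-m,0)=0$.

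\emph{Initial values.} Let $a,b\ge1$. Then
$F_1(a,b)=\frac13\one_{\{b=1\}}=u_1(a,b)$. Moreover $F_1(b,c)=F_1(c,a)=0$,
because a coordinate equal to $c\le-2$ is still negative after one step.
\end{proof}

\section{The unrestricted walk at fixed points}

Write $p_k(x,y)=\PP_{0,0}(X_k=x,\,Y_k=y)$ and $q_k(y)=\PP_{0,0}(Y_k=y)$.

\begin{lemma}\label{fourier}
Let $\kappa=\frac38\sqrt{3/\pi}$. For fixed $x,y\in\ZZ$, as $k\to\infty$,
\[
  p_k(x,y)=p_k(0,0)+O(k^{-2}),\qquad
  q_k(y)=q_k(0)-\kappa\,y^2k^{-3/2}+o(k^{-3/2}).
\]
\end{lemma}

\begin{proof}
The characteristic function of one step is
\[
  \varphi(s,t)=\tfrac13\bigl(\cos s+\cos t+\cos(s-t)\bigr)
  =\tfrac16\,|1+e^{is}+e^{it}|^2-\tfrac12 .
\]
Since $1-\cos s\ge2s^2/\pi^2$ for $|s|\le\pi$, we have
$-\frac12\le\varphi\le1-\frac{2}{3\pi^2}(s^2+t^2)$ on $[-\pi,\pi]^2$. So
$|\varphi|\le e^{-\delta(s^2+t^2)}$ on this square, for some $\delta>0$.
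Fourier inversion and the bound $0\le1-\cos w\le w^2/2$ give
\begin{align*}
  |p_k(0,0)-p_k(x,y)|
  &=\frac1{4\pi^2}\biggl|\iint_{[-\pi,\pi]^2}
     \bigl(1-\cos(sx+ty)\bigr)\varphi(s,t)^k\,ds\,dt\biggr|\\
  &\le\iint_{\RR^2}(sx+ty)^2e^{-\delta k(s^2+t^2)}\,ds\,dt=O(k^{-2}).
\end{align*}
Next, $\varphi(0,t)=1-t^2/3+o(t^2)$. Fourier inversion in one variable, with
$t=v/\sqrt k$, gives
\begin{align*}
  k^{3/2}\bigl(q_k(0)-q_k(y)\bigr)
  &=\frac1{2\pi}\int_{-\pi\sqrt k}^{\pi\sqrt k}
    k\Bigl(1-\cos\frac{yv}{\sqrt k}\Bigr)
    \varphi\Bigl(0,\frac v{\sqrt k}\Bigr)^{k}dv\\
  &\longrightarrow\frac{y^2}{4\pi}\int_{\RR}v^2e^{-v^2/3}\,dv
   =\frac{y^2}{4\pi}\cdot\frac32\sqrt{3\pi}=\kappa y^2 .
\end{align*}
The convergence is dominated by $y^2v^2e^{-\delta v^2}$.
\end{proof}

\section{Proof of the theorem}\label{end}

First fix any $(a,b)\in\ZZ^2$. The symmetry $-\sigma$ gives
$p_k(x,-b)=p_k(b-x,-b)$. Therefore
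\[
  \PP_{a,b}(A_k)=\sum_{x\ge1-a}p_k(x,-b)
  =\sum_{x<a+b}p_k(x,-b)
  =q_k(-b)-\sum_{x\ge a+b}p_k(x,-b).
\]
Adding the second and the last expressions, we obtain
\[
  2\,\PP_{a,b}(A_k)=q_k(-b)+\sum_{x\in\ZZ}
  \bigl(\one_{\{x\ge1-a\}}-\one_{\{x\ge a+b\}}\bigr)\,p_k(x,-b).
\]
The difference of indicators has finite support, independent of $k$. Its sum
over $x$ is $2a+b-1$, whatever the sign of this number. Multiplying by $b$ and
applying Lemma~\ref{fourier} gives
\begin{equation}\label{one}
  2kF_k(a,b)=\bigl(q_k(0)-p_k(0,0)\bigr)\,b+p_k(0,0)\,(2ab+b^2)
  -\kappa\,b^3k^{-3/2}+o(k^{-3/2}).
\end{equation}

Now let $a,b\ge1$ and $c=-a-b$, and sum \eqref{one} over the three points
$(a,b)$, $(b,c)$, $(c,a)$. The polynomials $b$, $2ab+b^2$ and $b^3$ add up to
\[
  a+b+c=0,\qquad (a+b+c)^2=0,\qquad a^3+b^3+c^3=-3ab(a+b),
\]
respectively. By Lemma~\ref{exact},
\[
  2k\,\PP_{a,b}(S=k)=3\kappa\,ab(a+b)\,k^{-3/2}+o(k^{-3/2}).
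\]
Since $3\kappa/2=\frac9{16}\sqrt{3/\pi}$, this proves the theorem. \qed

\section{Two remarks}

\subsection*{The place of absorption}
Fix $x\ge1$. The proof of Lemma~\ref{exact} also works with $A_k$ replaced by
$\{X_k=x,\,Y_k=0\}$ and $u_k(z)$ by $\PP_z(S=k,\,X_k=x)$. The only change is
that the common initial value becomes $p_1(x-a,-b)$. So for $a,b,k\ge1$ and
$c=-a-b$,
\[
  \PP_{a,b}(S=k,\,X_k=x)
  =\frac{b\,p_k(x-a,-b)+c\,p_k(x-b,-c)+a\,p_k(x-c,-a)}{k}.
\]
These are the coefficients of the generating function $h^{a,b}$ that \cite{KR}
represents by an integral.

\subsection*{The tail of $\tau$}
Let $a,b\ge1$. The coordinate $Y_k$ is a lazy simple random walk, so
$\tau<\infty$ almost surely. The walk is not at the origin at time $\tau$,
since $(-1,-1)\notin\mathcal E$. Exchanging the coordinates therefore gives
$\PP_{a,b}(\tau=k)=\PP_{a,b}(S=k)+\PP_{b,a}(S=k)$. Summing the theorem, we get
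\[
  \PP_{a,b}(\tau\ge k)\sim\frac34\sqrt{\frac3\pi}\;\frac{ab(a+b)}{k^{3/2}}.
\]
The display following Corollary~3 in \cite{KR} has $27/16$ in place of $3/4$.
This slip affects neither the theorem nor the corollaries of that paper.

\begin{thebibliography}{99}

\bibitem{BM}
M.~Bousquet-M\'elou and M.~Mishna,
\emph{Walks with small steps in the quarter plane},
Contemp. Math. \textbf{520} (2010), 1--39.

\bibitem{DW}
D.~Denisov and V.~Wachtel,
\emph{Random walks in cones},
Ann. Probab. \textbf{43} (2015), 992--1044.

\bibitem{DO}
Y.~Doumerc and N.~O'Connell,
\emph{Exit problems associated with finite reflection groups},
Probab. Theory Related Fields \textbf{132} (2005), 501--538.

\bibitem{F}
T.~Feierl,
\emph{Asymptotics for the number of zero drift reflectable walks in a Weyl
chamber of type $A$}, arXiv:1806.05998.

\bibitem{GZ}
I.~M.~Gessel and D.~Zeilberger,
\emph{Random walk in a Weyl chamber},
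Proc. Amer. Math. Soc. \textbf{115} (1992), 27--31.

\bibitem{HK}
R.~van der Hofstad and M.~Keane,
\emph{An elementary proof of the hitting time theorem},
Amer. Math. Monthly \textbf{115} (2008), 753--756.

\bibitem{KR}
I.~Kurkova and K.~Raschel,
\emph{Passage time of a random walk in the quarter plane for opinions in the
voter model}, arXiv:0905.2310.

\bibitem{LL}
G.~F.~Lawler and V.~Limic,
\emph{Random Walk: A Modern Introduction},
Cambridge University Press, 2010.

\bibitem{MW}
S.~Melczer and M.~C.~Wilson,
\emph{Higher dimensional lattice walks: connecting combinatorial and analytic
behavior}, arXiv:1810.06170.

\bibitem{OU}
N.~O'Connell and A.~Unwin,
\emph{Collision times and exit times from cones: a duality},
Stochastic Process. Appl. \textbf{43} (1992), 291--301.

\bibitem{RT}
K.~Raschel and P.~Tarrago,
\emph{Boundary behavior of random walks in cones}, arXiv:1803.09253.

\end{thebibliography}

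\end{document}
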